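\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Classical representation and Clifford realization of multi-qudit local Clifford operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local Clifford operator conjugates a given set of generalized Pauli matrices (GPMs) to another such set. Wang, Yuan, Ma, Fei and Bu found a classical representation of these operators for one qudit, and asked when they can be replaced by Clifford operators. We extend the representation to any number $N$ of qudits of any dimension $d$, and answer the question in this generality. Every local Clifford operator is represented by one invertible matrix over $\Z_d$, and acts on its GPM set as a monomial unitary placed between two Clifford operators. We characterize the actions that a Clifford operator can realize, and the GPM sets on which all actions are of this kind. As an application, we determine all $(d,N,n)$ for which the Clifford-operator-based classification of sets of $n$ generalized Bell states equals their local unitary classification. The two agree for every $n$ exactly when $d$ is square-free, or when $N=1$ and $d$ is either $9$ or four times an odd square-free number.
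\end{abstract}

\maketitle

\section{Introduction}

Clifford operators, the unitaries that normalize the Pauli group, underlie much of quantum error correction, fault-tolerant computation and classical simulation \cite{gottesman,aaronson}. They are tractable because they have a classical representation. On $N$ qudits of dimension $d$, a Clifford operator acts on the generalized Pauli matrices (GPMs), up to phases, as a symplectic matrix over $\Z_d$, and every symplectic matrix occurs \cite{appleby,hostens}.

Some tasks involve only a few GPMs. An example is the classification of sets of generalized Bell states (GBSs) under local unitary (LU) equivalence, which preserves local distinguishability. Tian et al.\ \cite{tian} classified the $4$-GBS sets for $d=4$. Wu et al.\ \cite{wu} classified triples in prime-power dimension, using non-Clifford permutations and a necessary determinant condition. In \cite{wang25}, Clifford operators were used to sort the $4$-GBS and $5$-GBS sets for $d=6$ into $31$ and $112$ classes.

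Wang, Yuan, Ma, Fei and Bu \cite{source} called a unitary that conjugates one GPM set to another a \emph{local Clifford operator}. For one qudit, they characterized these operators on a pair $\{X^a,Z^b\}$ and reduced a general set to such a pair by a chain of Clifford operators. They found that the $31$ classes above are LU classes, whereas a certain LU class for $d=81$ is larger than its Clifford-operator-based class. They left open when local Clifford operators can be realized by Clifford operators, and when the two kinds of classes coincide.

For prime $d$ this question is settled by Witt's extension theorem. For composite $d$, extension results are available for linearly independent vectors; see, for example, \cite{singal}. The difficulty comes from subgroups that are not free $\Z_d$-modules. In work on Clifford commutants, Galindo \cite{galindo} classifies orbits by a two-generated submodule together with a generator of its second exterior power. This is the determinant invariant to which Theorem~\ref{th2} below reduces for one qudit, and we claim no novelty for that case of the theorem.

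In this work we treat all $d$ and $N$.
\begin{enumerate}
\item A local Clifford operator is represented by one invertible matrix, and its action is implemented by two Clifford operators and one monomial unitary (Theorem~\ref{th1}).
\item The action is that of a Clifford operator if and only if it preserves one alternating form for each divisor of $d$ (Theorem~\ref{th2}). This gives counting formulas and a list of all GPM sets on which Clifford operators suffice (Theorems~\ref{th3} and \ref{th4}).
\item We find all $(d,N,n)$ for which the two classifications of $n$-GBS sets differ (Theorem~\ref{th5}). To our knowledge this is new even for $N=1$.
\end{enumerate}

Section II fixes notation. Section III gives the classical representation and the decomposition. Section IV treats realization by Clifford operators, and Section V applies the results to GBS sets. Section VI concludes. The longer proofs are in the appendices.

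\section{Preliminaries}

Let $d\ge2$, $\omega=e^{2\pi i/d}$, $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=\omega^j|j\rangle$ for $j\in\Z_d$. The GPM with \emph{label} $v=(s,t)\in V=\Z_d^N\times\Z_d^N$ is
\[
W_v=X^{s_1}Z^{t_1}\otimes\cdots\otimes X^{s_N}Z^{t_N}.
\]
We identify a GPM set with its set of labels, and write $\approx$ for equality up to a phase. We have $W_vW_w\approx W_{v+w}$, $\operatorname{Tr}W_v=0$ for $v\ne0$, and
\[
W_wW_v=\omega^{[v,w]}W_vW_w,\qquad [v,w]=v^TJw,\qquad J=\begin{bmatrix}0&I\\-I&0\end{bmatrix}.
\]
The labels of $X$ and $Z$ on qudit $i$ are $e_i$ and $e_i^*$. A matrix $S$ is \emph{symplectic} if $S^TJS=J$. A Clifford operator $C$ satisfies $CW_vC^\dagger\approx W_{Sv}$ for a symplectic $S$, and every symplectic $S$ arises in this way \cite{hostens}.

\begin{definition}[\cite{source} for $N=1$]
A unitary $U$ is a local Clifford operator on $\M\subseteq V$ if $UW_vU^\dagger$ is a GPM up to a phase for each $v\in\M$. It is realized by a Clifford operator $C$ if $CW_vC^\dagger\approx UW_vU^\dagger$ for each $v\in\M$.
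\end{definition}

The word ``local'' refers to the set $\M$ and not to the tensor factors.

\begin{definition}
An isometry of a subgroup $H\le V$ is an injective homomorphism $f:H\to V$ with $[f(v),f(w)]=[v,w]$ for all $v,w\in H$.
\end{definition}

We use three elementary facts.
\begin{enumerate}
\item[(F1)] By the Chinese remainder theorem, subgroups, isometries, invertible matrices and symplectic matrices split into independent components, one for each prime power $p^\alpha$ exactly dividing $d$.
\item[(F2)] If $y_1,\dots,y_j$ are part of a basis of $V$, then every system $[y_i,z]=c_i$ $(i\le j)$ has a solution $z$.
\item[(F3)] Let $d=p^\alpha$, and let a bar denote reduction modulo $p$. Then $y_1,\dots,y_j$ are part of a basis if and only if $\bar y_1,\dots,\bar y_j$ are independent. In that case every vector orthogonal to the $\bar y_i$ has a lift orthogonal to the $y_i$: correct an arbitrary lift by a multiple of $p$, using (F2).
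\end{enumerate}

Apply the Smith normal form to the preimage of a subgroup $H\le V$ in $\Z^{2N}$. This gives a basis $x_1,\dots,x_{2N}$ of $V$ and positive integers $a_j$ such that
\begin{equation}\label{smith}
H=\bigoplus_{j=1}^{2N}\langle a_jx_j\rangle,\qquad a_1\mid a_2\mid\cdots\mid a_{2N}\mid d .
\end{equation}
We call $(x_j)$ an \emph{adapted basis} and $(a_j)$ the \emph{type} of $H$. We write $m_j=d/a_j$ for the order of $a_jx_j$.

\begin{lemma}\label{lem1}
Every injective homomorphism $f:H\to V$ is the restriction of an invertible matrix.
\end{lemma}

\begin{proof}
By (F1) we may take $d=p^\alpha$. Since $m_jf(a_jx_j)=0$, we can write $f(a_jx_j)=a_jy_j$. If $a_j<d$, then $f$ sends $(d/p)x_j$ to $(d/p)y_j$. By injectivity, the corresponding $\bar y_j$ are independent. The $y_j$ with $a_j=d$ are unconstrained, so we choose them to complete a basis. The matrix $x_j\mapsto y_j$ extends $f$.
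\end{proof}

\section{The classical representation on $N$ qudits}

A \emph{monomial} unitary is a permutation matrix times a diagonal unitary. Let $L_0=\langle e_1^*,\dots,e_N^*\rangle$ be the group of labels of the diagonal GPMs. The following two lemmas are proved in Appendix A.

\begin{lemma}\label{lem2}
Every $S\in GL_{2N}(\Z_d)$ can be written as $S=S_2TS_1$, where $S_1,S_2$ are symplectic and $TL_0=L_0$.
\end{lemma}

\begin{lemma}\label{lem3}
Let $f$ be an isometry of $H$ with $f(H\cap L_0)=f(H)\cap L_0$. Then some monomial unitary $M$ satisfies $MW_hM^\dagger\approx W_{f(h)}$ for all $h\in H$.
\end{lemma}

\begin{theorem}\label{th1}
Let $v_1,\dots,v_n,w_1,\dots,w_n\in V$ and $H=\langle v_1,\dots,v_n\rangle$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some unitary $U$ satisfies $UW_{v_i}U^\dagger\approx W_{w_i}$ for all $i$.
\item[(ii)] The assignment $v_i\mapsto w_i$ extends to an isometry $f$ of $H$.
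\item[(iii)] Some $S\in GL_{2N}(\Z_d)$ satisfies $Sv_i=w_i$ and
\begin{equation}\label{rep}
v_i^T(S^TJS-J)v_j\equiv0\pmod d\qquad\text{for all }i,j.
\end{equation}
\item[(iv)] Statement (i) holds with $U=C_2MC_1$, where $C_1,C_2$ are Clifford operators and $M$ is monomial.
\end{enumerate}
Moreover, every $U$ in (i) has the form $C_2MC_1R$, where $C_1,C_2$ are Clifford, $M$ is monomial, and $R$ commutes with all $W_{v_i}$.
\end{theorem}

We call $S$ a \emph{classical representation} of $U$. When $H=V$, Eq.~\eqref{rep} is the usual symplectic condition.

The equivalence of (i) and (ii) also follows from standard projective character theory \cite{karpilovsky}, so the main addition is (iv). The form $C_2MC_1$ was introduced for generalized semi-Clifford gates in \cite{zeng}. When $d$ is not square-free, it can be a strictly stronger property than mapping one maximal abelian Pauli subalgebra to another \cite{qi}.

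\begin{proof}
If (i) holds, then $UW_{\sum c_iv_i}U^\dagger\approx W_{\sum c_iw_i}$ for all integers $c_i$. Thus $\sum c_iv_i=0$ if and only if $\sum c_iw_i=0$. Conjugation also preserves commutation factors, so (ii) holds. Lemma~\ref{lem1} gives (ii)$\Rightarrow$(iii).

Assume (iii), and write $S=S_2TS_1$ as in Lemma~\ref{lem2}. The restriction of $T$ to $S_1H$ is an isometry satisfying the hypothesis of Lemma~\ref{lem3}. Take $M$ from that lemma and Clifford operators $C_1,C_2$ represented by $S_1,S_2$. This proves (iv), which implies (i).

Finally, let $U$ satisfy (i), and let $U_0=C_2MC_1$ be as in (iv). Conjugation by $U_0^\dagger U$ multiplies each $W_h$, $h\in H$, by a phase, and these phases form a character of $H$. The character extends to $V$, so it equals $\omega^{[h,z]}$ for some $z$. Hence $R=W_z^\dagger U_0^\dagger U$ commutes with every $W_h$, and $U=C_2M(C_1W_z)R$.
\end{proof}

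For one qudit, $S^TJS=(\det S)J$. The three conditions of \cite[Theorem 1]{source} and the subsequent chain of reductions can therefore be replaced by the following statement.

\begin{corollary}\label{cor1}
Let $N=1$, and let $\M$ generate a subgroup of type $(a,b)$. The classical representations of the local Clifford operators on $\M$ are the $S\in GL_2(\Z_d)$ with $(\det S-1)ab\equiv0\pmod d$. In Theorem~\ref{th1}(iv), $M$ can be taken to be a permutation matrix.
\end{corollary}

\begin{proof}
Rescale $x_2$ by a unit so that $[x_1,x_2]=1$. Then Eq.~\eqref{rep} is the stated congruence. Let $S_1$ send $x_1,x_2$ to $e_1,e_1^*$, and put $u=\det S$. Then $S=S_2\operatorname{diag}(u,1)S_1$ with $\det S_2=1$. The permutation $|i+ja\rangle\mapsto|i+uja\rangle$, $0\le i<a$, of \cite{wu,source} sends $X^a$ to $X^{ua}$. It fixes $Z^b$ because $uab\equiv ab\pmod d$.
\end{proof}

\section{Realization by Clifford operators}

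By Theorem~\ref{th1}, a local Clifford operator is realized by a Clifford operator exactly when its isometry extends to a symplectic matrix. In this section we determine when that happens.

\subsection{For any dimension $d$}

Let $m\mid d$. If $mv=mw=0$, write $v=(d/m)x$ and $w=(d/m)y$, and define
\[
[v,w]_m=[x,y]\bmod m .
\]
This is well defined, since $x$ and $y$ are determined modulo $m$. These forms are analogues of the Weil pairings on torsion points, and $[\cdot,\cdot]_d=[\cdot,\cdot]$. Symplectic matrices preserve all of them, but local Clifford operators need not.

\begin{example}\label{ex1}
Let $N\ge2$ and $p^2\mid d$ with $p$ prime. Let $H$ be generated by $pe_1$, $pe_2$ and the other $2N-2$ standard basis vectors, so that $|H|=d^{2N}/p^2$. On the first two qudits, apply the gate
\[
|j_1,j_2\rangle\mapsto e^{2\pi i\,j_1\lfloor j_2/p\rfloor/p}\,|j_1,j_2\rangle .
\]
It induces the isometry $f$ that sends $pe_2$ to $pe_2+(d/p)e_1^*$ and fixes the other generators. For $m=d/p$,
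\[
[pe_1,pe_2]_m=0,\qquad [f(pe_1),f(pe_2)]_m=d/p^2\not\equiv0\pmod m .
\]
So no Clifford operator realizes this gate on $H$.
\end{example}

Fix an adapted basis of $H$. For an isometry $f$, write $f(a_jx_j)=a_jy_j$ and define the array
\begin{equation}\label{array}
g_{ij}(f)=[f(a_jx_i),f(a_jx_j)]_{m_j}=[y_i,y_j]\bmod m_j,\qquad i<j .
\end{equation}
The middle expression shows that $g(f)$ does not depend on the choice of the $y_j$.

\begin{theorem}\label{th2}
For an isometry $f$ of $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ extends to a symplectic matrix.
\item[(ii)] $[f(v),f(w)]_m=[v,w]_m$ for all $m\mid d$ and all $v,w\in H$ with $mv=mw=0$.
\item[(iii)] $g_{ij}(f)\equiv[x_i,x_j]\pmod{m_j}$ for all $i<j$.
\end{enumerate}
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the definitions. For (iii)$\Rightarrow$(i), note that $y_j$ can be changed by $m_j$ times any vector without changing $f$. Appendix B uses this freedom to turn the congruences into equalities.

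Let $\kappa(H)$ be the number of orbits of the symplectic group on the isometries of $H$, under $f\mapsto Sf$. We call $H$ \emph{rigid} if $\kappa(H)=1$. Thus $\langle\M\rangle$ is rigid exactly when all local Clifford operators on $\M$ are realized by Clifford operators.

\begin{theorem}\label{th3}
Two isometries of $H$ lie in the same orbit if and only if they have the same array \eqref{array}. Moreover,
\begin{equation}\label{bound}
\kappa(H)\le\prod_{i<j}\gcd(a_i,d/a_j),
\end{equation}
with equality if $H$ can be generated by $N$ elements. If $N=1$ and $H$ has type $(a,b)$, then $\det S\bmod d/b$ identifies the orbits with the group
\[
\Gamma_{a,b}=\{u\in\Z_{d/b}^\times:\ u\equiv1\ (\mathrm{mod}\ c)\},\qquad c=d/\gcd(ab,d).
\]
In this case $\kappa(H)=\varphi(d/b)/\varphi(c)$, where $\varphi$ is Euler's function.
\end{theorem}

\begin{proof}
Given $f$ and $f'$, use Lemma~\ref{lem1} to choose the $y_j$ as a basis. This basis is adapted to $f(H)$. Theorem~\ref{th2}, applied to $f'f^{-1}$, gives the first claim.

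Preservation of $[\cdot,\cdot]$ means that $a_i(g_{ij}(f)-[x_i,x_j])\equiv0\pmod{m_j}$ for $i<j$. This leaves $\gcd(a_i,m_j)$ values for $g_{ij}(f)$, which proves \eqref{bound}.

If $H$ has $N$ generators, then $m_j=1$ for $j>N$. Given integers $g_{ij}$ satisfying the congruences, put $y_j=e_j+\sum_{i<j}g_{ij}e_i^*$ for $j\le N$. These vectors are part of a basis and satisfy $[y_i,y_j]=g_{ij}$. Hence $a_jx_j\mapsto a_jy_j$ is an isometry with the given array.

For $N=1$ we have $g_{12}(f)=(\det S)[x_1,x_2]\bmod d/b$, and $[x_1,x_2]$ is a unit. Reduction maps between unit groups are surjective, so the last two claims follow from Corollary~\ref{cor1}.
\end{proof}

\subsection{$d=p^\alpha$}

By (F1), a subgroup is rigid if and only if all its prime-power components are rigid. So let $d=p^\alpha$, and define subspaces $F\subseteq E$ of $\mathbb F_p^{2N}$ by
\[
F=\{\bar x:x\in H\},\qquad E=\{\bar x:(d/p)x\in H\}.
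\]
Put $l=\dim F$ and $r=\dim E$. Then $a_j=1$ exactly for $j\le l$, and $a_j<d$ exactly for $j\le r$. The spaces $F$ and $E$ are spanned by the corresponding $\bar x_j$.

\begin{theorem}\label{th4}
For $d=p^\alpha$, the subgroup $H$ is rigid if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r-l\le1$;
\item[(b)] $p=2$, $r-l=2$, $a_r=d/2$ and $E=F+F^\perp$.
\end{enumerate}
\end{theorem}

The proof is in Appendix C. For $\alpha=1$ we always have $r=l$, and we recover Witt's theorem. The group $\langle X^2,Z^2\rangle$ on $\mathbb C^4$ is the smallest instance of (b).

\section{LU-equivalence of GBS sets}

Let $|\Phi\rangle$ be the canonical maximally entangled state of two $N$-qudit systems. The GBSs are the states $(I\otimes W_v)|\Phi\rangle$. Two GBS sets are LU-equivalent exactly when their GPM sets are \emph{U-equivalent}, that is, $A\M B\approx\mathcal N$ for some unitaries $A,B$ \cite{wu}. The sets are unordered, and the two parties are not exchanged.

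We call the sets \emph{C-equivalent} if $\mathcal N=S\M+w$ with $S$ symplectic and $w\in V$. This is the Clifford-operator-based equivalence of \cite{wang25,source}. Both relations allow translations, so we may assume $0\in\M$.

Let $H=\langle\M\rangle$. Let $\operatorname{Sym}(\M)$ be the group of isometries $\tau:H\to H$ for which $\tau(\M)$ is a translate of $\M$. It acts on the $\kappa(H)$ arrays by $g(f)\mapsto g(f\tau)$.

\begin{proposition}\label{prop1}
The U-class of $\M$ consists of the sets $f(\M)+w$, where $f$ is an isometry of $H$ and $w\in V$. The C-classes in it correspond bijectively to the orbits of $\operatorname{Sym}(\M)$ on the arrays. For $N=1$ their number is
\[
[\Gamma_{a,b}:\det\operatorname{Sym}(\M)],
\]
where determinants of classical representations are taken modulo $d/b$.
\end{proposition}

\begin{proof}
The first step follows \cite{wang25}. If $A\M B\approx\mathcal N$, then $AB\approx W_w$ for some $w$, and $AW_vB\approx(AW_vA^\dagger)W_w$. So $A$ is a local Clifford operator on $\M$. Conversely, any such $A$ may be paired with $B=A^\dagger W_w$. Theorem~\ref{th1} now gives the first claim.

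Suppose $f'(\M)=Sf(\M)+w$ with $S$ symplectic. Taking the groups generated by differences gives $f'(H)=Sf(H)$. Also $w\in f'(H)$, since $0\in\M$. Hence $\tau=f'^{-1}Sf$ lies in $\operatorname{Sym}(\M)$, and $g(f'\tau)=g(f)$. Conversely, this equality gives $f'\tau=Sf$ for a symplectic $S$ by Theorem~\ref{th3}, so $f(\M)$ and $f'(\M)$ are C-equivalent. For $N=1$, $\tau$ acts on $\Gamma_{a,b}$ by multiplication by its determinant.
\end{proof}

\begin{example}
Let $d=81$ and $\M=\{I,X^3,Z^3\}$. The type is $(3,3)$, and $\Gamma_{3,3}=\{1,10,19\}\subset\Z_{27}^\times$. A symmetry permutes the three points affinely, so its determinant is $\pm1$, and only $+1$ lies in $\Gamma_{3,3}$. The U-class therefore contains exactly three C-classes. This agrees with the class sizes $52488$ and $17496$ computed in \cite{source}.
\end{example}

We say that $n$ \emph{splits} for $(d,N)$ if two $n$-GPM sets are U-equivalent but not C-equivalent. A small example can be propagated to larger sizes by the following theorem of Gottlieb and Kantor \cite{gottlieb,kantor}. If $\Omega$ is a finite set, $k\le n\le|\Omega|-k$, and $\psi$ is a nonzero rational-valued function on the $k$-subsets of $\Omega$, then the sum of $\psi$ over the $k$-subsets of some $n$-subset is nonzero. We use it as in the standard proof of the Livingstone--Wagner theorem \cite{livingstone}.

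\begin{lemma}\label{lem4}
Let $f$ be an isometry of $H$, and let $\mathcal K\subseteq H$ be a $k$-set that is not C-equivalent to $f(\mathcal K)$. For every $n$ with $k\le n\le|H|-k$, some $n$-set $\M\subseteq H$ is not C-equivalent to $f(\M)$. In particular, $n$ splits.
\end{lemma}

\begin{proof}
Let $\phi$ be the indicator function of the C-class of $\mathcal K$. For $k$-sets $\mathcal B\subseteq H$, put $\psi(\mathcal B)=\phi(\mathcal B)-\phi(f(\mathcal B))$. Then $\psi(\mathcal K)=1$, so some $n$-set $\M\subseteq H$ has $\sum_{\mathcal B\subseteq\M}\psi(\mathcal B)\ne0$. The sets $\M$ and $f(\M)$ thus contain different numbers of subsets C-equivalent to $\mathcal K$, and cannot be C-equivalent. They are U-equivalent by Theorem~\ref{th1}.
\end{proof}

Call a prime $p$ \emph{critical} for $(d,N)$ if $p^2\mid d$, except that for $N=1$ the prime $2$ is critical only if $8\mid d$.

\begin{theorem}\label{th5}
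If there is no critical prime, or if $(d,N)=(9,1)$, then no $n$ splits. Otherwise, let $p$ be the smallest critical prime. Then $n$ splits if and only if
\[
n_0\le n\le\frac{d^{2N}}{p^2}-n_0,\qquad
n_0=\begin{cases}6,&(d,N)=(8,1),\\ 4,&(d,N)=(18,1),\\ 3,&\text{otherwise.}\end{cases}
\]
\end{theorem}

The proof, given in Appendices D and E, has three parts. Theorem~\ref{th4} and an argument with complements exclude very small and very large sets. An explicit triple and Lemma~\ref{lem4} give all sizes in between. For $N=1$ and $d\in\{8,9,18\}$ there is no such triple, and we examine mirror symmetries directly.

\begin{corollary}
For $N\ge2$, U-equivalence and C-equivalence agree for all $n$ if and only if $d$ is square-free. For $N=1$, they agree for all $n$ if and only if $d$ is square-free, four times an odd square-free number, or $9$.
\end{corollary}

For $d=6$ the Clifford-operator-based classification is therefore the LU classification for every $n$. This covers the $31$ classes checked in \cite{source}, and also the $112$ classes of $5$-GBS sets listed in \cite{wang25}.

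\begin{example}
For one qudit, the smallest dimension with a split is $d=8$, where exactly the sizes $6\le n\le10$ split. By Appendix E, the sets
\[
\{X^4,Z^4,X^4Z^4,X^2,X^2Z^4,Z^2\},\qquad\{X^4,Z^4,X^4Z^4,X^6,X^6Z^4,Z^2\}
\]
are U-equivalent but not C-equivalent. For $d=4$, no size splits on one qudit, whereas exactly the sizes $3\le n\le61$ split on two qudits.
\end{example}

\section{Conclusion}

We have given a classical representation of local Clifford operators on any number of qudits, together with a decomposition that uses one monomial unitary and two Clifford operators. The forms $[\cdot,\cdot]_m$ are the only obstruction to realization by a Clifford operator. The question raised in \cite{source} is answered for a single operator by Theorem~\ref{th2}, for all operators on a given set by Theorem~\ref{th4}, for the class of a given GBS set by Proposition~\ref{prop1}, and for all sets of a given size by Theorem~\ref{th5}.

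We have not treated qudits of unequal dimensions. We also do not know whether the monomial unitary in Theorem~\ref{th1} can always be taken to be a permutation when $N\ge2$.

\section*{Appendix A: Proofs of Lemmas \ref{lem2} and \ref{lem3}}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Over a field, two alternating forms have a common isotropic subspace of half the dimension; this belongs to the classical theory of pairs of alternating forms \cite{scharlau}. We prove it over $\mathbb Q$ and then reduce modulo $d$.

Lift $S$ to an integer matrix $\tilde S$, and put $Q=J^{-1}\tilde S^TJ\tilde S$. On $\mathbb Q^{2N}$,
\[
[\tilde Su,\tilde Sv]=[u,Qv]=[Qu,v].
\]
Thus $[v,Q^jv]=[Q^jv,v]=-[v,Q^jv]$, and so $[Q^iv,Q^jv]=0$ for all $i,j\ge0$.

Let $L$ be maximal among the $Q$-invariant subspaces with $L\subseteq L^\perp$. Then $L^\perp$ is also $Q$-invariant. For $v\in L^\perp$, the space $L+\operatorname{span}\{Q^jv:j\ge0\}$ is invariant and isotropic, so $v\in L$. Hence $L=L^\perp$ and $\dim L=N$. Both $[u,v]$ and $[\tilde Su,\tilde Sv]$ vanish on $L$.

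A basis of $L\cap\Z^{2N}$ extends to a basis of $\Z^{2N}$, since the quotient is torsion-free. Its reduction $\ell_1,\dots,\ell_N$ modulo $d$ is therefore a pairwise orthogonal family that is part of a basis of $V$. So is $S\ell_1,\dots,S\ell_N$.

Any such family is the image of $e_1^*,\dots,e_N^*$ under a symplectic matrix. Indeed, by (F2) choose $u_j$ with $[u_j,\ell_i]=\delta_{ij}$. For $j=2,\dots,N$ in turn, replace $u_j$ by $u_j-\sum_{i<j}[u_i,u_j]\ell_i$. Then $u_1,\dots,u_N,\ell_1,\dots,\ell_N$ have Gram matrix $J$.

Choose symplectic $S_1,S_2$ with $S_1^{-1}e_i^*=\ell_i$ and $S_2e_i^*=S\ell_i$. Then $T=S_2^{-1}SS_1^{-1}$ fixes each $e_i^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Choose phases so that $A_j\approx W_{a_jx_j}$ and $B_j\approx W_{f(a_jx_j)}$ satisfy $A_j^{m_j}=B_j^{m_j}=I$. Every element of the group $\mathcal G=\{\lambda W_h:|\lambda|=1,\ h\in H\}$ is uniquely of the form $\lambda\prod_jA_j^{c_j}$ with $0\le c_j<m_j$. The $B_j$ have the same commutation factors as the $A_j$. Hence
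\[
\rho\Big(\lambda\prod_jA_j^{c_j}\Big)=\lambda\prod_jB_j^{c_j}
\]
is a representation of $\mathcal G$ with $\rho(W_h)\approx W_{f(h)}$.

Let $H_0=H\cap L_0$, and let $\mathcal D$ be the diagonal subgroup of $\mathcal G$. By hypothesis, $\rho(A)$ is diagonal if and only if $A\in\mathcal D$. A GPM that fixes one computational basis line is diagonal. So both representations permute the basis lines with stabilizer $\mathcal D$, and all orbits have size $|H|/|H_0|$.

A basis vector $|k\rangle$ defines characters $\chi_k,\chi'_k$ of $\mathcal D$ by
\[
D|k\rangle=\chi_k(D)|k\rangle,\qquad\rho(D)|k\rangle=\chi'_k(D)|k\rangle .
\]
Nonscalar GPMs are traceless. Thus both representations restrict to multiples of the regular representation of the finite group $\{W_h:h\in H_0\}$. Consequently each character $\chi$ of $\mathcal D$ with $\chi(\lambda I)=\lambda$ occurs $d^N/|H_0|$ times among the $\chi_k$, and equally often among the $\chi'_k$.

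The group $\mathcal G$ acts on these characters by conjugation, and the maps $k\mapsto\chi_k$ and $k\mapsto\chi'_k$ are equivariant. In either representation, therefore, exactly $|O|d^N/|H|$ orbits of lines map onto a given orbit $O$ of characters. We can thus pair the orbits of lines of the two representations, and choose representatives $k_\beta,k'_\beta$ with $\chi_{k_\beta}=\chi'_{k'_\beta}$. Define
\[
MA|k_\beta\rangle=\rho(A)|k'_\beta\rangle\qquad(A\in\mathcal G).
\]
This is consistent. If $A|k_\beta\rangle=\lambda A'|k_\beta\rangle$, then $A'^{-1}A\in\mathcal D$, and both characters take the value $\lambda$ on it. The operator $M$ permutes the basis vectors up to phases and satisfies $MA=\rho(A)M$.
\end{proof}

\section*{Appendix B: Proof of Theorem \ref{th2}}

Assume (iii). By (F1) we may take $d=p^\alpha$. Let $r$ be the number of $j$ with $m_j>1$. By Lemma~\ref{lem1}, choose the $y_j$ to form a basis. We construct $y'_1,\dots,y'_{2N}$ in turn, independent modulo $p$, such that
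\[
a_jy'_j=a_jy_j,\qquad[y'_i,y'_j]=[x_i,x_j]\quad(i<j).
\]
Then $x_j\mapsto y'_j$ is a symplectic matrix extending $f$.

Let $j\le r$. For $i<j$ we have $y'_i\equiv y_i\pmod{m_i}$ and $m_j\mid m_i$. So (iii) gives $[x_i,x_j]-[y'_i,y_j]=m_jc_i$ for some $c_i$. By (F2), choose $z$ with $[y'_i,z]=c_i$ for all $i<j$, and put $y'_j=y_j+m_jz$. Since $p\mid m_j$, the reduction modulo $p$ is unchanged, so independence is kept.

Let $j>r$. Now $a_j=d$, so the first requirement is empty, and we use the usual step in the proof of Witt's theorem. Let $Y$ and $K$ be the spans of the $\bar y'_i$ and of the $\bar x_i$, for $i<j$. By (F2) and (F3), the solutions $y$ of $[y'_i,y]=[x_i,x_j]$ $(i<j)$ reduce onto a full coset of $Y^\perp$. It suffices to show that this coset is not contained in $Y$.

Suppose that it is. Then $Y^\perp\subseteq Y$. The bases of $Y$ and $K$ have the same Gram matrix, so
\[
\dim(K\cap K^\perp)=\dim(Y\cap Y^\perp)=\dim Y^\perp=\dim K^\perp .
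\]
Hence $K^\perp\subseteq K$. Write an element of the coset as $\sum_{i<j}c_i\bar y'_i$. Then $\bar x_j-\sum_{i<j}c_i\bar x_i\in K^\perp\subseteq K$, contradicting the independence of the $\bar x_i$. \qed

\section*{Appendix C: Proof of Theorem \ref{th4}}

If $i\le l$ or $j>r$, then $\gcd(a_i,m_j)=1$. By the proof of Theorem~\ref{th3}, the entry $g_{ij}(f)$ is then the same for all $f$. In case (a) this covers all entries, so $H$ is rigid.

\emph{Sufficiency of (b).} Only the entry $g_{r-1,r}(f)\in\Z_2$ remains. Since $E=F+F^\perp$, we may add combinations of $x_1,\dots,x_l$ to $x_{r-1}$ and $x_r$ so that $\bar x_{r-1},\bar x_r\in F^\perp$. The basis remains adapted.

Let $f$ be any isometry, choose the $y_j$ to form a basis, and let $F'$ be the span of $\bar y_1,\dots,\bar y_l$. We have $[y_i,y_j]\equiv[x_i,x_j]\pmod2$ for $i\le l$ and $j\le r$. Therefore $\bar y_{r-1},\bar y_r\in F'^\perp$, and
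\[
\dim F'^\perp/(F'\cap F'^\perp)=\dim F^\perp/(F\cap F^\perp)=2 .
\]
The form on the first quotient is nondegenerate, and $\bar y_{r-1},\bar y_r$ give a basis of it. Hence $g_{r-1,r}(f)=1$ for every $f$, and $H$ is rigid.

\emph{Necessity.} Suppose that $H$ is rigid and $r-l\ge2$. Let $K$ be the span of $\bar x_1,\dots,\bar x_{r-1}$. Then $K^\perp$ has index $p^{r-l-1}>1$ in $F^\perp$. Take any $\bar z\in F^\perp\setminus K^\perp$, and lift it to a vector $z$ orthogonal to $x_1,\dots,x_l$. Put
\[
y_r=x_r+(m_r/p)z,\qquad y_j=x_j\quad(j\ne r).
\]
The homomorphism $f:a_jx_j\mapsto a_jy_j$ preserves $[\cdot,\cdot]$, because $a_i(d/p)[x_i,z]=0$ for every $i$. Since $\bar z\notin K^\perp$, it violates Theorem~\ref{th2}(iii) for some pair $(i,r)$. It is injective if $\bar y_r\notin K$. So rigidity forces $\bar y_r\in K$ for every choice of $\bar z$.

It follows that $m_r=p$, and that $F^\perp=K^\perp\cup B$ with $B=F^\perp\cap(K-\bar x_r)$. The set $B$ is an affine subspace of $F^\perp$ that misses $0$, so $|B|\le|F^\perp|/p$. Thus
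\[
1\le p^{-(r-l-1)}+p^{-1}.
\]
This forces $p=2$ and $r-l=2$, and $B$ must be the complement of the hyperplane $K^\perp$ in $F^\perp$. In particular, $B$ spans $F^\perp$. Since $B\subseteq E\setminus F$, we get $F\subsetneq F+F^\perp\subseteq E$. The space $(F+F^\perp)/F\cong F^\perp/(F\cap F^\perp)$ has even dimension, so $F+F^\perp=E$. This is (b). \qed

\section*{Appendix D: Proof of Theorem \ref{th5}}

\emph{Step 1: subgroups that are not rigid.} By Proposition~\ref{prop1}, the U-class of a set $\M\ni0$ can contain two C-classes only if $H=\langle\M\rangle$ is not rigid. In that case its component at some prime $q$ is not rigid. By Theorem~\ref{th4}, this component has $r-l\ge2$, so $q^2\mid d$ and $q\mid a_{2N-1}$. If $N=1$, $q=2$ and $8\nmid d$, the component would have type $(2,2)$ over $\Z_4$ and would be rigid by case (b). Therefore
\begin{equation}\label{crit}
H\text{ is not rigid}\ \Longrightarrow\ q\mid a_{2N-1}\text{ for some critical prime }q .
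\end{equation}
Hence nothing splits if there is no critical prime. Cyclic subgroups are rigid by \eqref{bound}, so $n\le2$ never splits.

From now on, let $p$ be the smallest critical prime. Put $m=d/p$ and $\nu=d^{2N}/p^2$. Note that $\nu\ge9$.

\emph{Step 2: no $n\ge\nu-2$ splits.} Suppose that $|\M|\ge\nu-2$ and that $H$ is not rigid. By \eqref{crit}, the index $\prod_ja_j$ of $H$ is a multiple of $q^2$ for a critical prime $q$. If $q>p$, then
\[
\nu-|H|\ge(q^2-p^2)\frac{d^{2N}}{p^2q^2}\ge5,
\]
which is impossible. So $q=p$. An index of at least $2p^2$ would give $|H|\le\nu/2<\nu-2$. Thus $|H|=\nu$, and $H$ has type $(1,\dots,1,p,p)$.

Translate $\M$ within $H$ so that $H\setminus\M\subseteq\{0,v\}$ for some $v\in H$. The U-class still consists of the sets $f(\M)+w$. After changing $x_{2N-1},x_{2N}$ by a matrix in $GL_2(\Z)$, we may assume that
\[
v\in H_1=\langle x_1,\dots,x_{2N-2},px_{2N-1}\rangle .
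\]
The group $H_1$ has type $(1,\dots,1,p,d)$, so it is rigid by \eqref{bound}. Also $H=H_1+pV$.

Given an isometry $f$ of $H$, choose a symplectic $S$ that agrees with $f$ on $H_1$. Lemma~\ref{lem1} gives $f(pV)=pV$, so $f(H)=f(H_1)+pV=SH$. Since $f$ and $S$ agree on $H\setminus\M$, we conclude that $f(\M)=S\M$.

\emph{Step 3: the sizes $3\le n\le\nu-3$.} We show that these all split, unless $N=1$ and $d\in\{8,9,18\}$. By Lemma~\ref{lem4}, it suffices to find a subgroup of order $\nu$ and an isometry of it that changes the C-class of a triple. For a triple $\{v_0,v_1,v_2\}$ with differences in $pV$, the value
\begin{equation}\label{area}
\pm[v_1-v_0,v_2-v_0]_m
\end{equation}
does not depend on the ordering and is invariant under C-equivalence.

For $N\ge2$, take $H$ and $f$ from Example~\ref{ex1}. The invariant \eqref{area} is zero on $\{0,pe_1,pe_2\}$ and nonzero on its image.

For $N=1$, take $H=pV$. The group $\Gamma_{p,p}$ consists of the units modulo $m$ that are congruent to $1$ modulo $d/p^2$. It has order $p$ if $p^3\mid d$, and order $p-1$ otherwise. Since $p$ is critical, it is nontrivial.

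If $\Gamma_{p,p}\subseteq\{\pm1\}$, then it has order $2$ and contains $-1$. This forces $d/p^2\le2$ and $p\le3$, so $d\in\{8,9,18\}$. In every other case, choose $u\in\Gamma_{p,p}\setminus\{\pm1\}$. Then $\operatorname{diag}(u,1)$ is an isometry of $pV$, and it changes the invariant of $\{0,pe_1,pe_1^*\}$ from $\pm1$ to $\pm u$.

The three remaining dimensions are treated in Appendix E.

\section*{Appendix E: The dimensions $8$, $9$ and $18$}

Let $N=1$ and $d=8$, $9$ or $18$. The only critical prime is $p=2$, $3$ or $3$, so $m=4$, $3$ or $6$, respectively. By \eqref{crit}, only subsets of $pV$ need be considered. We identify $pV$ with $\Z_m^2$ by dividing labels by $p$.

Since $d/p^2\le2$, every matrix in $GL_2(\Z_d)$ is an isometry of $pV$ by Corollary~\ref{cor1}. Every matrix in $GL_2(\Z_m)$ lifts to $GL_2(\Z_d)$, because $m$ and $d$ have the same prime factors. Its determinant modulo $m$ is $\pm1$. By Theorem~\ref{th3}, its action on $pV$ is that of a symplectic matrix exactly when this determinant is $1$.

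The U-class of $\M\subseteq pV$ is therefore the union of the C-classes of $\M$ and of its mirror image $\operatorname{diag}(-1,1)\M$. These two classes differ exactly when $\M$ is \emph{chiral}, meaning that no affine map of $\Z_m^2$ with determinant $-1$ preserves it.

The complement of a chiral set is chiral. By Lemma~\ref{lem4}, the sizes of the chiral sets thus form the interval $[n_0,m^2-n_0]$, where $n_0$ is the least such size, provided that chiral sets exist. It remains to find $n_0$. We use the maps $\sigma(x,y)=(y,x)$ and $\mu(x,y)=(x,-y)$, both of determinant $-1$.

\emph{The case $m=3$: there is no chiral set.} By complementation it suffices to consider sets of at most four points. Up to affine equivalence, the possibilities are as follows.
\begin{itemize}
\item A collinear set lies in the line $y=0$, which $\mu$ fixes pointwise.
\item A triangle is $\{(0,0),(1,0),(0,1)\}$, which $\sigma$ preserves.
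\item A full line and a further point is $\{x=0\}\cup\{(1,0)\}$, which $\mu$ preserves.
\item Any other $4$-set is the triangle above together with $(1,1)$, $(1,2)$ or $(2,1)$. Each of these is a parallelogram, hence equivalent to $\{0,1\}^2$, which $\sigma$ preserves.
\end{itemize}

\emph{The case $m=6$: $n_0=4$.} An affine map can be chosen independently modulo $2$ and modulo $3$, and the sign of its determinant is read modulo $3$. Consider at most three points.

If they are collinear modulo $3$, take a reflection in that line modulo $3$ and the identity modulo $2$. Otherwise every transposition of the three points is an affine map of determinant $-1$ modulo $3$. Some transposition is also affine modulo $2$: exchange two points with equal residues if there are such, and otherwise use that every permutation of $\Z_2^2$ is affine. So the set is not chiral.

Now consider $\{(0,0),(1,0),(0,1),(4,3)\}$. Its only pair of points congruent modulo $2$ is $\{(0,1),(4,3)\}$, and its only pair congruent modulo $3$ is $\{(1,0),(4,3)\}$. An affine symmetry preserves both pairs, so it fixes all four points and is the identity. This set is chiral.

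\emph{The case $m=4$: $n_0=6$.} Call the four cosets of $2\Z_4^2$ \emph{fibers}. Affine maps permute the fibers, and any three points in distinct fibers form an affine basis. By Lemma~\ref{lem4}, a chiral set of size at most $5$ would yield one of size exactly $5$, so we examine $5$-sets.

A set meeting at most two fibers is equivalent to a subset of $\{y\text{ even}\}$, which $\mu$ fixes pointwise. Otherwise the numbers of points in the fibers follow one of three patterns.
\begin{itemize}
\item $(3,1,1,0)$. Send the missing point of the first fiber to $(0,0)$, and the two single points to $(1,0)$ and $(0,1)$. Then $\sigma$ preserves the set.

\item $(2,2,1,0)$. Normalize the single point to $(0,0)$, and the pairs to $\{(1,0),(1,0)+2a\}$ and $\{(0,1),(0,1)+2b\}$, with $a,b\in\{0,1\}^2$ nonzero. Suppose the first coordinate of $a$ is $1$. Then the linear map sending $(1,0)$ to $(1,0)+2a$ and fixing $(0,1)$ has determinant $-1$. It fixes $2\Z_4^2$ pointwise, so it preserves the set. The case where the second coordinate of $b$ is $1$ is symmetric. Otherwise $a=(0,1)$ and $b=(1,0)$, and $\sigma$ preserves the set.

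\item $(2,1,1,1)$. The differences of the three single points run through all nonzero classes modulo $2$. So we can name them $P,Q,R$ in such a way that the pair has difference $2(P-Q)$. Send $P,Q,R$ to $(1,0),(0,1),(1,1)$. The pair becomes $\{(0,0),(2,2)\}$ or $\{(2,0),(0,2)\}$, and $\sigma$ preserves the set.
\end{itemize}

Finally, consider
\[
\{(2,0),(0,2),(2,2),(1,0),(1,2),(0,1)\}.
\]
Its fibers contain $3$, $2$, $1$ and $0$ points, so an affine symmetry preserves each fiber. It then fixes $(0,0)$ and $(0,1)$, and sends $(1,0)$ to $(1,0)$ or $(1,2)$. In both cases its determinant is $1$, so the set is chiral. This completes the proof of Theorem~\ref{th5}. \qed

\end{document}
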